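\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\FSt}{F^{\mathrm{St}}_\ep}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\res}{\mathrm{res}}
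\newcommand{\osc}{\operatorname{osc}}

\title[Evaporation and condensation for Enskog--Vlasov]{Steady evaporation and condensation for the Enskog--Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Enskog--Vlasov equation describes a liquid, its vapour and the interface between them by a single distribution function. The mathematical kinetic theory of evaporation has so far treated the vapour alone, with the liquid replaced by a boundary condition. We construct nonnegative steady solutions which contain both phases and carry mass and heat across the interface. In a slab of width $O(1/\ep)$, they approximate to order $\ep$ any steady solution of the two-phase Stefan problem with stable phases. We also derive the first order temperature jumps at the interface, and prove Onsager's reciprocal relation for them. The results require a nondegenerate static interface, which we construct for the van der Waals fluid with an attraction of sufficiently long range. The proof combines Liouville theorems, a Chapman--Enskog approximation and degree theory.
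\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical description of a liquid in contact with its vapour treats the interface as a surface. In a slow, steady, planar flow the pressure is a constant $p_0$, and the temperature solves the two-phase Stefan problem
\begin{equation}\label{Stefan}
j\,\sfh_\pm(\sfT)-\varkappa_\pm(\sfT)\,\sfT'=j_E\quad\text{for }\pm y>0,\qquad \sfT(0)=T_0 .
\end{equation}
Here the liquid occupies $y<0$ and the vapour $y>0$. The constants $j$ and $j_E$ are the fluxes of mass and energy, so that $j>0$ means evaporation and $j<0$ condensation. The functions $\sfh_\pm$ and $\varkappa_\pm$ are the enthalpies and heat conductivities of the two phases, and $T_0$ is the boiling temperature at pressure $p_0$. At the next order in the fluxes the temperature jumps at the interface. Non-equilibrium thermodynamics postulates that the deviations from $T_0$ are given by a symmetric matrix of interface resistivities \cite{KB}.

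The Boltzmann equation cannot justify these laws by itself, since it has no liquid phase. One has to prescribe how the liquid emits molecules, usually through an empirical evaporation coefficient \cite{FB}. The Enskog--Vlasov equation, introduced by de Sobrino \cite{dS} and Grmela \cite{Grmela}, needs no such input. It describes a dense system of attracting hard spheres, and the interface is part of its solution. The purpose of this paper is to construct evaporating and condensing solutions of this equation, and to derive \eqref{Stefan} and the jump conditions from it.

With unit molecular mass and diameter, the steady planar equation is
\begin{equation}\label{EV}
\ca V(F):=\xi_1\p_xF-U_F'\,\p_{\xi_1}F-Q(F)=0,\qquad (x,\xi)\in\RR\times\RR^3,
\end{equation}
where $\rho_F=\int F\dd\xi$ and $U_F=-J*\rho_F$. All functions of $\xi$ will be taken radial in $(\xi_2,\xi_3)$. The collision operator is
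\begin{equation}\label{Q}
Q(F)=\int_{\RR^3\times\SSS^2}Y_F(x,x_*)\big[B_-F(x,\xi')F(x_*,\xi_*')-B_+F(x,\xi)F(x_*,\xi_*)\big]\dd n\dd\xi_*,
\end{equation}
with
\[
x_*=x+n_1,\quad B=(\xi-\xi_*)\cdot n,\quad B_\pm=\max(\pm B,0),\quad \xi'=\xi-Bn,\quad \xi_*'=\xi_*+Bn .
\]
We use the correlation factor of Takata and Takahashi \cite{TT}, for which the $H$-theorem holds:
\[
Y_F(x,y)=S(w*\rho_F(x))+S(w*\rho_F(y)),\qquad w(x)=\pi(1-x^2)_+ .
\]
The function $S$ fixes the equation of state. We write $\int w=2b$, so that $b=2\pi/3$.

Mass, momentum and energy are conserved. For a collision invariant $\varphi$ we have $\int\varphi\,Q(F)\dd\xi=\int_{\SSS^2}A_\varphi(x,n)\dd n$, where
\begin{equation}\label{weakform}
A_\varphi(x,n)=Y_F(x,x_*)\iint B_+F(x,\xi)F(x_*,\xi_*)\big(\varphi(\xi')-\varphi(\xi)\big)\dd\xi\dd\xi_*
\end{equation}
satisfies $A_\varphi(x_*,-n)=-A_\varphi(x,n)$. It follows that
\begin{equation}\label{conservation}
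\int\big(1,\ \xi_1,\ \tfrac12|\xi|^2+U_F\big)\,\ca V(F)\dd\xi=\p_x\ff(F),
\end{equation}
where the fluxes $\ff=(m,P,E)$ are given by
\begin{align*}
m&=\int\xi_1F\dd\xi,\qquad E=\int\xi_1\big(\tfrac12|\xi|^2+U_F\big)F\dd\xi+\ca F_{|\xi|^2/2},\\
P&=\int\xi_1^2F\dd\xi+\ca F_{\xi_1}+\frac12\int_\RR\int_0^1yJ'(y)\rho_F(x+sy)\rho_F(x+sy-y)\dd s\dd y,\\
\ca F_\varphi&=-\frac12\int_{\SSS^2}\int_0^1n_1A_\varphi(x-sn_1,n)\dd s\dd n .
\end{align*}

Let $M_T=(2\pi T)^{-3/2}e^{-|\xi|^2/2T}$, let $\Psi(R)=\int_0^RS$, and put
\[
c[\rho]=\Psi(w*\rho)+w*\big(\rho\,S(w*\rho)\big).
\]
Since $(w*f)'(x)=\int_{\SSS^2}n_1f(x_*)\dd n$, for constant $T$ we have
\begin{equation}\label{static_identity}
\p_xc[\rho]=\int_{\SSS^2}Yn_1\rho(x_*)\dd n,\qquad
\ca V(\rho M_T)=\xi_1\rho M_T\,\p_x\Big(\log\rho+c[\rho]-\frac{J*\rho}{T}\Big).
\end{equation}
The linearization of the last bracket is the symmetric operator
\[
\ca Hr=\frac r\rho+S\,w*r+w*(Sr)+w*(\rho S'\,w*r)-\frac{J*r}{T},
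\]
where $S$ and $S'$ are evaluated at $w*\rho$. A constant state $(\rho,T)$ is called \emph{stable} if the Fourier symbol of $\ca H$ is positive on $\RR$. This allows superheated liquid and supercooled vapour.

\medskip
\noindent\textbf{Hypotheses.} We make two assumptions.
\begin{itemize}
\item[(H1)] The function $S$ is smooth and positive on an interval $[0,2b\rho_{\max})$. The kernel $J\in C_c^\infty(\RR)$ is even, and we write $\int J=2a$.
\item[(H2)] At the temperature $T_0$ there is a \emph{nondegenerate static interface}. This is a smooth function $\bar\rho$, with values in a compact subset of $(0,\rho_{\max})$, such that $\bar M=\bar\rho M_{T_0}$ solves \eqref{EV}, the limits $\rho_\pm=\bar\rho(\pm\infty)$ exist and are stable, $\rho_->\rho_+$, and the kernel of $\ca H$ in $L^2(\RR)$ is spanned by $\bar\rho'$.
\end{itemize}
We choose the origin so that $\bar\rho'(0)\neq0$.

With $z=2b\rho S(2b\rho)$, a constant state has pressure, enthalpy and conductivity
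\begin{equation}\label{thermo}
\begin{gathered}
p=\rho T(1+z)-a\rho^2,\qquad \sfh=T\big(\tfrac52+z\big)-2a\rho,\\
\varkappa=\frac{(1+\frac35z)^2}{2S(2b\rho)}\,\varkappa_0\sqrt T+\frac43\sqrt{\pi T}\,\rho^2S(2b\rho).
\end{gathered}
\end{equation}
The last expression is Enskog's formula \cite{CC}, in which $\varkappa_0\sqrt T$ is the conductivity of dilute hard spheres. Since $P(\bar M)$ is constant, the states $(\rho_\pm,T_0)$ have the same pressure $p_0$. The symbol of $\ca H$ at frequency zero is $\p_\rho p/(\rho T)$. Hence the isobar $p=p_0$ has two stable branches $\varrho_\pm(T)$ through these states, defined on maximal open intervals $\Theta_\pm\ni T_0$. We write $\sfh_\pm(T)$ and $\varkappa_\pm(T)$ for the values along these branches.

A \emph{Stefan profile} is a continuous solution $\sfT$ of \eqref{Stefan} on an interval $[y_-,y_+]$, with $y_-<0<y_+$, such that $\sfT(y)\in\Theta_\pm$ for $\pm y\ge0$. There is one for every $(j,j_E)$ if the interval is short enough. We extend $\sfT$ by constants outside $[y_-,y_+]$ and define
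\[
N^\pm_\vt(x,\xi)=\frac{\bar\rho(x)}{\rho_\pm}\,\varrho_\pm(\vt)M_\vt(\xi),\qquad
\FSt(x,\xi)=N^\pm_{\sfT(\ep x)}(x,\xi)\quad\text{for }\pm x\ge0 .
\]
Let $x_\pm=y_\pm/\ep$ and $I_\ep=[x_-,x_+]$. We fix $0<\beta<1/(4\max\sfT)$ and use the norm
\[
\norm G=\sup_{x\in\RR}\ \operatorname*{ess\,sup}_{\xi\in\RR^3}\ e^{\beta|\xi|^2}|G(x,\xi)| .
\]

The equation is nonlocal, so a \emph{solution on a closed interval $I$} is defined for all $x\in\RR$. It has finite norm and satisfies \eqref{EV} in the sense of distributions in the interior of $I$. We always take the representative which is weakly continuous in $x\in I$ (Lemma \ref{transport}). Its \emph{data} are its values for $x\notin I$, together with its values at the endpoints for incoming velocities. The slab $I_\ep$ lies between two reservoirs if the data are uniform Maxwellians:
\begin{equation}\label{reservoirs}
F=\rho^\res_\pm M_{T^\res_\pm}\quad\text{if }\pm(x-x_\pm)>0,\ \text{ or if }x=x_\pm\text{ and }\pm\xi_1<0 .
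\end{equation}
We prescribe the three fluxes and the position of the interface,
\begin{equation}\label{constraints}
\ff(F)=(\ep j,\,p_0,\,\ep j_E)\ \text{ on }I_\ep,\qquad \rho_F(0)=\bar\rho(0),
\end{equation}
and the four reservoir parameters are among the unknowns.

Our first result gives existence, with no smallness condition on the variation of $\sfT$.

\begin{theorem}\label{main}
Assume \textup{(H1)} and \textup{(H2)}, and let $\sfT$ be a Stefan profile. For all sufficiently small $\ep>0$ there are reservoir states $(\rho_\pm^\res,T_\pm^\res)$ and a solution $F_\ep\ge0$ of \eqref{EV} on $I_\ep$ which satisfies \eqref{reservoirs}, \eqref{constraints} and
\[
\norm{F_\ep-\FSt}\le C\ep .
\]
\end{theorem}

The second result gives the jump conditions, and shows that they do not depend on how the flow is driven. We write $T_F=(3\rho_F)^{-1}\int|\xi|^2F\dd\xi$. Under \eqref{constraints} this differs from the usual temperature by $O(\ep^2)$. The conductive heat fluxes on the two sides of the interface are $q_\pm=j_E-j\,\sfh_\pm(T_0)$.

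\begin{theorem}\label{law}
Assume \textup{(H1)} and \textup{(H2)}. There is a symmetric $2\times2$ matrix $\sfR$, depending only on $S,J,T_0$ and $\bar\rho$, with the following property. Let $\sfT$ be a Stefan profile and let $\delta>0$ be sufficiently small. Let $F_\ep$ be solutions on $I_\ep$, with arbitrary data, which satisfy \eqref{constraints} and $\norm{F_\ep-\FSt}\le\delta$. Then, as $\ep\to0$, we have $|F_\ep-\FSt|\le C\ep e^{-\beta|\xi|^2}$ for $\ep x$ in any compact subset of $(y_-,y_+)$. Moreover $(T_{F_\ep}-T_0)/\ep$ converges locally uniformly to a function $\theta$ such that, for some $\eta>0$,
\[
\theta(x)=\theta_\pm-\frac{q_\pm}{\varkappa_\pm(T_0)}\,x+O(e^{-\eta|x|})\quad\text{as }x\to\pm\infty,
\qquad
\begin{pmatrix}\theta_-\\-\theta_+\end{pmatrix}=\sfR\begin{pmatrix}q_-\\q_+\end{pmatrix}.
\]
\end{theorem}

Thus $T_0+\ep\theta_\pm$ are the bulk temperatures extrapolated to the interface. To first order, $\ep\theta_-$ is proportional to the difference between the saturation pressure of the liquid surface and $p_0$. The theorem therefore contains a relation of Hertz--Knudsen type, as well as the temperature jump. The symmetry of $\sfR$ is Onsager's relation.

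Finally, we verify (H2) for the van der Waals law $p=\rho T/(1-b\rho)-a\rho^2$, whose critical temperature is $T_c=8a/27b$.

\begin{theorem}\label{vdW}
Let $S(R)=1/(2-R)$ and $J(x)=\lambda^{-1}J_1(x/\lambda)$, where $J_1\in C_c^\infty(\RR)$ is even and nonnegative, and $J_1(0)>0$. For every $T_0\in[T_c/2,T_c)$ there is $\lambda_0$ such that \textup{(H2)} holds for all $\lambda\ge\lambda_0$.
\end{theorem}

For this fluid Theorems \ref{main} and \ref{law} are therefore unconditional, and the range $\lambda$ stays fixed as $\ep\to0$. We have not verified (H2) for attractions of short range, and we prove neither uniqueness nor dynamical stability of $F_\ep$. No sign can be asserted for $\sfR$ without a convention for the position of the interface, because moving the origin to $x_0$ adds $x_0\operatorname{diag}(-1/\varkappa_-,1/\varkappa_+)$ to $\sfR$.

Earlier rigorous work on evaporation concerns the half-space problem for the Boltzmann equation, with prescribed emission from the liquid. We refer to \cite{BCN,CGS} for the linear theory, to \cite{UYY,BG} for the nonlinear theory, and to the survey \cite{BGS}. The steady hydrodynamic limit for a single dilute phase in a slab was proved by Esposito, Lebowitz and Marra \cite{ELM}. The closest rigorous result on a kinetic interface that we know is that of Esposito, Guo and Marra \cite{EGM}. They proved stability of the equilibrium front of a Vlasov--Boltzmann mixture, through which nothing flows. Sharp interface limits for such mixtures were derived formally in \cite{MM}.

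For the Enskog--Vlasov equation, $H$-theorems were established in \cite{BB,TT}, and the bulk fluid equations for the present collision operator were derived formally in \cite{TT2}. Evaporation was simulated by Frezzotti, Gibelli and Lorenzani \cite{FGL}, and the resistivities were computed numerically by Struchtrup, Jahandideh, Couteau and Frezzotti \cite{SJCF}. To our knowledge, there was no proof that such flows exist, or that they obey the Stefan and Onsager relations.

Several of our tools come from other problems. Integrating the conservation laws, closing them by a Chapman--Enskog correction, and fixing translations by one scalar condition is the reduction used for kinetic shock profiles in \cite{MZ,ABN,Wynter}. The use of the entropy flux follows the theory of the Milne problem \cite{BCN}. Reciprocity by velocity reversal is well known for the linearized Boltzmann equation \cite{Takata}. Our way of deducing uniform estimates from compactness is in the spirit of Avellaneda and Lin \cite{AL}.

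\section{Preliminaries}

Fix $\ell\ge2$ with $\operatorname{supp}J\subset[-\ell,\ell]$. The values of $\ca V(F)$ and $\ff(F)$ at $x$ depend only on $F$ in the window $[x-\ell,x+\ell]$. We write $\norm G_x$ for the norm $\norm G$ restricted to this window, and $\norm Z'_x=\norm{\br\xi^{-1}Z}_x$, where $\br\xi=(1+|\xi|^2)^{1/2}$. We also use the weak norm
\[
[G]_x=\sup_{|y-x|\le\ell}\norm{G(y,\cdot)}_{W^{1,\infty}(\RR^3)'} .
\]
We say that $G_k\to G$ \emph{weakly} if, for every $x$, the norms $\norm{G_k}_x$ are bounded and $[G_k-G]_x\to0$. In that case all moments converge locally uniformly, and the products $G_k(x,\xi)G_k(x_*,\xi_*)$ converge weak-$*$ in $(\xi,\xi_*)$. By \eqref{weakform}, which is valid for any test function $\varphi$, we may then pass to the limit in $\ca V$, in $\ff$ and in their linearizations.

The temperature $\vt$ always lies in a fixed compact subinterval of $\Theta_\pm\cap(0,1/4\beta)$, whose interior contains the values of $\sfT$ on $\pm y\ge0$. The constants $C$ and $\eta>0$ may change from line to line.

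\subsection{Equilibria}

\begin{lemma}\label{Agmon}
Let $r$ be a polynomially bounded function on $\RR$.
\begin{enumerate}
\item[(i)] If $\ca H$ is taken at $(\bar\rho,T_0)$ and $\ca Hr$ decays exponentially at $+\infty$, then so does $r$. The same holds at $-\infty$.
\item[(ii)] If $\ca H$ is taken at a stable constant state and $r\,\ca Hr=0$ almost everywhere, then $r=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\br{u,\ca Hu}\ge c\norm u_{L^2}^2$ for all $u$ in case (ii), and for $u$ supported in $[x_0,\infty)$, with $x_0$ large, in case (i). The operator $\ca H-1/\rho$ has a bounded kernel of finite range. Hence $\omega\ca H\omega^{-1}-\ca H$ has norm $O(\eta)$ if $|\omega'|\le\eta\omega$. For small $\eta$ this gives
\[
\norm{\omega u}_{L^2}^2\le C\br{\omega u,\omega\ca Hu}\qquad\text{whenever }\omega u\in L^2 .
\]
For (ii) take $u=r$ and $\omega=e^{-\eta|x|}$. For (i) take $u=r1_{x>x_0}$ and $\omega=e^{\eta(k-|x-k|)}$, and let $k\to\infty$. The pointwise bound then follows from $r=\rho\,\ca Hr-\rho(\ca H-1/\rho)r$.
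\end{proof}

By \eqref{static_identity}, $\bar\rho'$ is bounded and $\ca H\bar\rho'=0$. So $\bar\rho'$ and $\bar\rho-\rho_\pm$ are $O(e^{-\eta|x|})$ as $x\to\pm\infty$. Also by \eqref{static_identity}, the quantity $\sfh/T_0+\log\rho+\Psi(2b\rho)$ takes the same value at $\rho_-$ and at $\rho_+$. The latent heat is therefore positive:
\begin{equation}\label{latent}
\sfh_+(T_0)>\sfh_-(T_0).
\end{equation}

We write $M^\pm_\vt=\varrho_\pm(\vt)M_\vt$. For $\pm x\ge-\ell$ we have
\begin{equation}\label{residual}
\norm{\ca V(N^\pm_\vt)}'_x+|\ff(N^\pm_\vt)(x)-(0,p_0,0)|\le C|\vt-T_0|\,e^{-\eta|x|},
\end{equation}
provided the right side is small. Indeed, the quantities on the left vanish at $\vt=T_0$. Their $\vt$-derivatives vanish if $\bar\rho$ is replaced by $\rho_\pm$, and so are $O(e^{-\eta|x|})$.

\subsection{Strategy of the proof}

We deform the fluxes to zero. For $t\in[0,1]$ let
\[
F_t(x,\xi)=N^\pm_{\sfT(t\ep x)}(x,\xi),\qquad \pm x\ge0,
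\]
where for $x\notin I_\ep$ the temperature is frozen at its value at $x_\pm$. Then $F_0=\bar M$ and $F_1=\FSt$. On the window at $x$, the function $F_t$ and its first derivatives differ by $O(t\ep)$ from those of $N_\vt^\pm$ for a constant $\vt=T_0+O(t\ep|x|)$. Thus \eqref{residual} gives
\begin{equation}\label{residual_t}
\sup_x\norm{\ca V(F_t)}'_x\le Ct\ep .
\end{equation}
Most of the paper is devoted to the following a priori estimate.

\begin{proposition}\label{apriori}
There is $\delta>0$ such that the following holds for small $\ep$ and all $t\in[0,1]$. Let $F$ be a solution on $I_\ep$ with $\norm{F-F_t}\le\delta$ and
\begin{equation}\label{constraints_t}
\ff(F)=(t\ep j,\,p_0,\,t\ep j_E)\ \text{ on }I_\ep,\qquad\rho_F(0)=\bar\rho(0).
\end{equation}
\begin{enumerate}
\item[(a)] If the data of $F$ have the form
\begin{equation}\label{data_t}
(\bar\rho/\rho_\pm)^{1-t}\,\rho_\pm^\res M_{T_\pm^\res},
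\end{equation}
then $\norm{F-F_t}\le Ct\ep$.
\item[(b)] If $t=1$ and the data are arbitrary, then $\norm{F-F_1}_x\le C\ep$ for $\ep x$ in any compact subset of $(y_-,y_+)$, with $C$ depending on the subset.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] At $t=0$, the linearization at $\bar M$ of the problem \eqref{EV}, \eqref{constraints_t}, \eqref{data_t}, with unknowns $F$ and $(\rho_\pm^\res,T_\pm^\res)$, has only the zero solution.
\end{enumerate}
\end{proposition}

Section \ref{sec_fixed} deduces Theorem \ref{main} from this proposition. We use degree theory rather than a contraction, because the force term loses a velocity derivative. To prove the proposition, we first show in Section \ref{sec_CE} that the linearized equation splits into a kinetic equation without self-consistent field and a static equation governed by $\ca H$. In Section \ref{sec_micro} we use this splitting to classify linearized solutions with zero fluxes. In Section \ref{sec_macro} a blow-up argument shows that $F$ is within $O(t\ep)$ of a local equilibrium. The temperature of that equilibrium then satisfies a difference scheme for \eqref{Stefan}.

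\subsection{Estimates on the collision and transport operators}

A \emph{background} is a function $N=\rho(x)M_{T(x)}$, where $\rho$ and $T$ are uniformly Lipschitz and lie in fixed compact subsets of $(0,\rho_{\max})$ and $(0,1/2\beta)$. These conditions are needed only in the region under consideration. Let
\[
\nu_N=\int Y_NB_+N(x_*,\xi_*)\dd n\dd\xi_*,\qquad
\Gamma_N(G,H)=\int Y_NB_-G(x,\xi')H(x_*,\xi_*')\dd n\dd\xi_* .
\]
Then $\nu_N$ is comparable to $\br\xi$. Conservation of energy gives
\[
|\Gamma_N(G,H)(x,\xi)|\le C\br\xi e^{-\beta|\xi|^2}\norm G_x\norm H_x .
\]
We define $\ca K$ by
\begin{equation}\label{split}
\ca V(N+G)=\ca V(N)+\big(\xi_1\p_x-U_{N+G}'\p_{\xi_1}+\nu_N\big)G-\ca K(N,G),
\end{equation}
that is, $\ca K(N,G)=U_G'\p_{\xi_1}N+Q(N+G)-Q(N)+\nu_NG$. It contains no derivatives of $G$. Let $\ca K_0(N)G$ be its linear part in $G$. For small $\norm G_x$ we have
\begin{equation}\label{quadratic}
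|\ca K(N,G)-\ca K_0(N)G|(x,\xi)\le C\br\xi e^{-\beta|\xi|^2}\norm G_x^2 .
\end{equation}

\begin{lemma}\label{compactK}
For each $\gamma>0$ there is $C_\gamma$ such that, for every background $N$,
\[
|\ca K_0(N)G|(x,\xi)\le\br\xi e^{-\beta|\xi|^2}\big(\gamma\norm G_x+C_\gamma[G]_x\big).
\]
\end{lemma}
\begin{proof}
The terms coming from the variations of $U$ and $Y$ are controlled by $[G]_x$. Three terms remain, namely
\[
\Gamma_N(G,N),\qquad\Gamma_N(N,G),\qquad N\int Y_NB_+G(x_*,\xi_*)\dd n\dd\xi_* .
\]
We have $N\le Ce^{-(\beta+c)|\xi|^2}$ for some $c>0$, and also $|\xi'|\ge|\xi\times n|$ and $|\xi_*'|\ge|\xi\cdot n|$. Hence all three terms are bounded by
\begin{equation}\label{large_velocity}
C\br\xi e^{-\beta|\xi|^2}\norm G_x\int_{\SSS^2}\big(e^{-c|\xi\times n|^2}+e^{-c(\xi\cdot n)^2}\big)\dd n .
\end{equation}
The integral tends to zero as $|\xi|\to\infty$, so it is enough to treat bounded $\xi$.

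Suppose the estimate fails there. After a translation we find backgrounds $N_k\to N$, velocities $\xi_k\to\xi$, and functions with $\norm{G_k}_0=1$ and $[G_k]_0\to0$, such that one of the three terms stays away from zero at $(0,\xi_k)$. For each $|y|\le1$, the functions $\hat G_k(y,u)=e^{\beta|\xi_k+u|^2}G_k(y,\xi_k+u)$ tend to zero weak-$*$ in $L^\infty(\RR^3)$. With $\xi_*=\xi_k+u$, each term takes the form
\[
\int\omega_k(u,n)\,\hat G_k(\Pi(u,n))\dd u\dd n,
\]
where $\omega_k\to\omega$ in $L^1$, and $\Pi(u,n)$ is respectively $(0,(u\cdot n)n)$, $(n_1,u-(u\cdot n)n)$ or $(n_1,u)$. These maps have rank $3$, $4$ and $4$ almost everywhere. They therefore push $\omega$ forward to an integrable function on $\{0\}\times\RR^3$ or on $[-1,1]\times\RR^3$. So the integrals tend to zero, which is a contradiction.
\end{proof}

\begin{lemma}\label{transport}
Let $I$ be a compact interval, $N$ a background, and $V\in C^2(I)$ with $|V|+|V'|\le C_0$. Given data $G^{\rm data}$ and a source $Z$ on $I$, with $\norm{G^{\rm data}}$ and $\sup_y\norm Z_y'$ finite, the equation
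\[
(\xi_1\p_x-V'\p_{\xi_1}+\nu_N)G=Z
\]
has a unique solution on $I$ with these data. With constants independent of $I$,
\begin{equation}\label{transport_bound}
\norm G_x\le C\sup_ye^{-\eta|x-y|}\big(\norm Z'_y+\norm{G^{\rm data}}_y\big).
\end{equation}
The map $x\mapsto G(x,\cdot)\in(W^{1,\infty})'$ is $\frac13$-H\"older on $I$, with constant $C(\norm G+\sup_y\norm Z'_y)$.
\end{lemma}
\begin{proof}
Let $\norm\varphi_{W^{1,\infty}}\le1$ and $0<\tau\le1$. Write $\varphi=\varphi_0+\xi_1\varphi_1$, where $\varphi_0$ is bounded and supported in $|\xi_1|\le\tau$, and $\norm{\varphi_1}_{W^{1,\infty}}\le C\tau^{-2}$. Testing the equation with $\varphi_1$ bounds the increment of $\int G\varphi\dd\xi$ between $x$ and $y$ by a multiple of $\tau+\tau^{-2}|x-y|$. This gives the H\"older bound.

The characteristic flow $\dot x=\xi_1$, $\dot\xi_1=-V'(x)$ is $C^1$, and it preserves both Lebesgue measure and $|\xi|^2/2+V$. The trajectories tangent to $\p I$ form a null set. So, as usual \cite{Bardos}, $G$ is a solution if and only if it is given by Duhamel's formula along almost every backward characteristic. Along a characteristic the weight $e^{\beta|\xi|^2}$ changes by a bounded factor, and the distance travelled is at most $C\int\nu_N\dd s$. Half of the damping factor $e^{-\int\nu_N}$ therefore supplies $e^{-\eta|x-y|}$. The other half, multiplied by $\br\xi\le C\nu_N$, has bounded time integral. This proves \eqref{transport_bound}.
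\end{proof}

\begin{corollary}\label{weak_strong}
Let $I$ be $\RR$ or a closed half-line. Suppose that on each bounded part of $I$, for large $k$,
\[
(\xi_1\p_x-V_k'\p_{\xi_1}+\nu_{N_k})g_k=\ca K_0(N_k)g_k+Z_k,
\]
with $V_k$ and $N_k$ as in Lemma \ref{transport}. Suppose that the data converge in each $\norm\cdot_x$, and that for each $x$
\[
\limsup_k\norm{g_k}_x\le C\br x,\qquad\norm{Z_k}'_x\le C\sup_{|y-x|\le\ell}[g_k]_y+o(1).
\]
Then a subsequence converges weakly. If its limit is zero, then $\norm{g_k}_x\to0$ along it for every $x$.
\end{corollary}
\begin{proof}
The first claim follows from the H\"older bound and the Arzel\`a--Ascoli theorem. If the limit is zero, Lemma \ref{compactK} shows that the right side of the equation tends to zero in each $\norm\cdot'_x$. Apply \eqref{transport_bound} on $I\cap[-R,R]$, after cutting off $g_k$ outside $[-R,R]$. For $R>|x|+\ell$ this gives $\limsup_k\norm{g_k}_x\le CRe^{-\eta(R-|x|)}$, and we let $R\to\infty$.
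\end{proof}

\section{Linearization and the Chapman--Enskog approximation}\label{sec_CE}

Let $M=\rho(x)M_T$ be either $\bar M$ or a uniform state $M_\vt^\pm$. We write $U=U_M$, $Y=Y_M(x,x_*)$, $M_*=M(x_*,\xi_*)$, and
\[
\ca T=\xi_1\p_x-U'\p_{\xi_1},\qquad\ca E=\tfrac12|\xi|^2+U,\qquad\UU=\operatorname{span}\{1,\ca E\}.
\]
The \emph{entropy variable} of a perturbation $g$, with density $r=\int g\dd\xi$, is
\begin{equation}\label{entropy_variable}
\phi=\frac gM+\Phi,\qquad\Phi=\ca Hr-\frac r\rho .\qquad\text{It satisfies}\quad\ca Hr=\int M_T\phi\dd\xi .
\end{equation}

The fluxes $m$ and $E$ vanish on every function of the form $\tilde\rho(x)M_{\tilde T}$ with constant $\tilde T$. Their linearizations at $M$ therefore take the same values on $g$ and on $M\phi$. We denote these values by $m(\phi)$ and $E(\phi)$. They vanish for $\phi\in\UU$ and for functions of $x$ alone. The linearization of $T_F$ is
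\[
\theta[\phi]=\frac13\int(|\xi|^2-3T)M_T\phi\dd\xi .
\]
Finally, let $\Sigma\phi=\phi(x,\xi)+\phi(x_*,\xi_*)$ and $\Sigma'\phi=\phi(x,\xi')+\phi(x_*,\xi_*')$, and define
\begin{equation}\label{L}
\ca L\phi=\ca T\phi-\int Yn_1\,m(\phi)(x_*)\dd n+\int YM_*B_-(\Sigma\phi-\Sigma'\phi)\dd n\dd\xi_* .
\end{equation}
Note that $\ca L$ vanishes on $\UU$, and that $\ca L\Phi=\xi_1\Phi'$ for any function $\Phi$ of $x$.

\begin{lemma}\label{linearization}
We have $\ca V'(M)g=M\ca L\phi$. Moreover, for all constants $\alpha$ and $\sigma$,
\begin{equation}\label{linear_conservation}
\int M(\alpha+\sigma\ca E)\,\ca L\phi\dd\xi=\p_x\big(\alpha\,m(\phi)+\sigma E(\phi)\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $g=M\psi$, and first keep $U$ and $Y$ fixed. Since
\begin{equation}\label{TM}
\ca TM=Q(M)=-\int YMM_*B\dd n\dd\xi_*,
\end{equation}
the linearization is then
\begin{align*}
&\ca T(M\psi)-\int YMM_*(B_-\Sigma'\psi-B_+\Sigma\psi)\\
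&\qquad=M\ca T\psi+\int YMM_*B_-(\Sigma\psi-\Sigma'\psi)+\int YMM_*B\,\psi(x_*,\xi_*)\\
&\qquad=M\ca L\psi+\xi_1M\int Yn_1r(x_*)\dd n .
\end{align*}
The variation $\dot Y$ of $Y$ adds $\xi_1M\int\dot Yn_1\rho(x_*)\dd n$, and that of $U$ adds $-\xi_1M(J*r)'/T$. By the first identity in \eqref{static_identity}, the three terms containing $\xi_1M$ sum to $\xi_1M\Phi'=M\ca L\Phi$. This proves the first claim. For the second, linearize \eqref{conservation} in the direction $M\phi$, and note that $\xi_1M$ is orthogonal to $1$ and $\ca E$.
\end{proof}

By the lemma, $M\ca L\phi$ differs from $(\ca T+\nu_M-\ca K_0(M))(M\phi)$ by $\xi_1M$ times a function bounded by $C[M\phi]_x$. Hence Corollary \ref{weak_strong} also applies to equations for $M\phi$ involving $\ca L$.

For the rest of this section $M=M^\pm_\vt$ is uniform, so that $T=\vt$ and $z=b\rho Y$. Let $g\in M\UU$ be the variation of $M$ corresponding to a variation $(\dot\rho,\dot T)$ of its parameters. Its entropy variable is $\alpha+\sigma\ca E$, where $\sigma=\dot T/T^2$ and $\alpha=\dot\rho\,\p_\rho p/(\rho T)-\sigma(\frac32T+U)$. By \eqref{thermo},
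\begin{equation}\label{Gibbs}
P'(M)g=\dot p=\rho T(\alpha+\sigma\sfh).
\end{equation}
In particular $\p_\vt M^\pm_\vt$ has entropy variable $(\ca E-\sfh)/T^2$.

Let $L\psi=\int M_T(\xi_*)B_-(\Sigma\psi-\Sigma'\psi)\dd n\dd\xi_*$ be the linearized hard sphere operator, acting on functions of $\xi$. Let $A=\xi_1(|\xi|^2-5T)/2$. It is classical \cite{Grad,CIP} that $L\hat A=A$ has a unique solution in $L^2(M_T)$ orthogonal to the collision invariants, that it is odd, and that $M_T^{1/2}\hat A$ is bounded. The constant $\varkappa_0>0$ in \eqref{thermo} is defined by $\int M_TA\hat A\dd\xi=\varkappa_0T^{5/2}$.

\begin{lemma}\label{CE}
Let $\tau=\tau_\pm(\vt):=(j\sfh-j_E)/\varkappa$. The function
\[
g^\CE=\tau x\,\p_\vt M_\vt^\pm+M\Big(\frac{j\,\xi_1}{\rho T}-\frac{\tau(1+\frac35z)}{\rho YT^2}\,\hat A\Big)
\]
solves $\ca V'(M)g^\CE=0$. It has linearized fluxes $(j,0,j_E)$ and linearized temperature $\tau x$, and $\norm{g^\CE}_x+\norm{\nabla_\xi g^\CE}_x\le C\br x$.
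\end{lemma}
\begin{proof}
The kernel of $\ca H$ is even, so the first term of $g^\CE$ has entropy variable $\tau x(\ca E-\sfh)/T^2$. Put $\Delta=(\xi\cdot n)^2-(\xi_*\cdot n)^2$, which equals both $|\xi|^2-|\xi'|^2$ and $|\xi_*'|^2-|\xi_*|^2$. Then
\[
\frac{\rho Y}4\int M_T(\xi_*)\,n_1B\Delta\dd n\dd\xi_*=\frac{\rho Y}4\int n_1\big((\xi\cdot n)^3-T\,\xi\cdot n\big)\dd n=z\big(\tfrac35A+T\xi_1\big).
\]
Against a function which is odd in $n$, we may replace $B_\pm$ by $\pm B/2$. This identity therefore gives
\[
\ca L\big(x(\ca E-\sfh)\big)=(1+\tfrac35z)A,\qquad
E(\psi)=\int M\psi\,\big[(1+\tfrac35z)A+\sfh\,\xi_1\big]\dd\xi\quad\text{if }\psi=\psi(\xi).
\]
Since $\ca L=\rho YL$ on functions of $\xi$, the first formula shows that $g^\CE$ is a solution. Its fluxes are thus constant, and we compute them at $x=0$. There
\[
E\big(x(\ca E-\sfh)\big)=-\frac{\rho^2Y}{16}\int n_1^2B_+\Delta^2M_T(\xi)M_T(\xi_*)\dd n\dd\xi\dd\xi_*=-\frac23\sqrt\pi\,\rho^2YT^{5/2}.
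\]
So the mass flux is $j$ and the energy flux is $j\sfh-\varkappa\tau=j_E$. The momentum flux vanishes because $g^\CE$ is odd under $(x,\xi)\mapsto(-x,-\xi)$. The value of the temperature is immediate.

It remains to bound the gradient of $G=M_T\hat A$. The bilinear Boltzmann operator commutes with velocity translations. Hence the difference quotients $DG$ satisfy $\nu_MDG=\ca K_0(M)DG+Z$, with $\norm Z'_0$ uniformly bounded. Also $[DG]_0\le\norm G_{L^1}$. Lemma \ref{compactK}, with $\gamma$ small, now gives $\norm{DG}\le C$.
\end{proof}

\section{Fixed point argument}\label{sec_fixed}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{apriori}]
Let $X=C(I_\ep;(W^{1,\infty})')\times\RR^4$. For $0<\delta_2\ll\delta_1\ll\delta$, consider the closed, convex, symmetric set
\[
\ca B=\big\{u=(G,\mathsf r)\in X:\ |u|_X\le\delta_2,\ \ |G|\le\delta_1e^{-\beta|\xi|^2}\big\}.
\]
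Given $u\in\ca B$, let $F=F_t+G$ on $I_\ep$. Outside $I_\ep$ define $F$ by \eqref{data_t}, with
\[
(\rho_\pm^\res,T_\pm^\res)=\big(\varrho_\pm(\sfT(ty_\pm)),\sfT(ty_\pm)\big)+\mathsf r_\pm ,
\]
and extend $G$ as $F-F_t$. The extension has norm $O(\delta_2+t\ep)$ outside $I_\ep$. Let $\tilde G$ solve
\[
(\xi_1\p_x-U_F'\p_{\xi_1}+\nu_{F_t})\tilde G=\ca K(F_t,G)-\ca V(F_t)\quad\text{on }I_\ep,
\]
with data such that $F_t+\tilde G$ has the data \eqref{data_t}. Put
\[
\tilde{\mathsf r}=\mathsf r+\big(\ff(F)(0)-(t\ep j,p_0,t\ep j_E),\ \rho_F(0)-\bar\rho(0)\big),\qquad\ca S_t(u)=(\tilde G,\tilde{\mathsf r}).
\]
By \eqref{split} and \eqref{conservation}, a fixed point of $\ca S_t$ is a solution satisfying \eqref{constraints_t} and \eqref{data_t}.

Lemmas \ref{compactK} and \ref{transport}, together with \eqref{residual_t} and \eqref{quadratic}, give
\[
\norm{\tilde G}\le C(\gamma+\delta_1)\delta_1+C_\gamma(\delta_2+t\ep)\le\delta_1,
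\]
if we choose first $\gamma$ and $\delta_1$, then $\delta_2$, and then $\ep$ small. By the H\"older bound, the range of $(t,u)\mapsto\ca S_t(u)$ is relatively compact in $X$. This map is also continuous, since we can pass to weak limits in the equation for $\tilde G$ and its solution is unique.

By Dugundji's theorem there is a continuous retraction $\pi:X\to\ca B$. Replacing it by $(\pi(u)-\pi(-u))/2$, we may assume that it is odd. Let $\Omega$ be the open ball of radius $\delta_2$ in $X$. If $u\in\bar\Omega$ and $u=\ca S_t(\pi u)$, then the last estimate shows that $u\in\ca B$, so $u=\ca S_t(u)$. Proposition \ref{apriori}(a) gives $|u|_X\le Ct\ep<\delta_2$. Hence the Leray--Schauder degree $\deg(\mathrm{Id}-\ca S_t\pi,\Omega,0)$ is defined and independent of $t$.

To compute it at $t=0$, consider the maps $u\mapsto s^{-1}\ca S_0(su)$ on $\ca B$, for $0<s\le1$. Since $\ca V(\bar M)=0$, they satisfy the same bounds as $\ca S_0$. They extend continuously to $s=0$, where we obtain the map associated with the linearized problem. Their only fixed point is $0$, by Proposition \ref{apriori}(a) for $s>0$ and by (c) for $s=0$. At $s=0$ the composition with $\pi$ is odd, so its degree is odd by Borsuk's theorem \cite{Deimling}. Thus $\ca S_1$ has a fixed point. The corresponding solution $F$ satisfies \eqref{reservoirs}, \eqref{constraints} and $\norm{F-\FSt}\le C\ep$.

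Finally, let $F^-=\max(-F,0)$. It has zero data, and by the last bound it is supported in $|\xi|\ge K_\ep$, where $K_\ep\to\infty$ as $\ep\to0$. Along characteristics,
\[
(\xi_1\p_x-U_F'\p_{\xi_1}+\nu_F)F^-\le1_{|\xi|\ge K_\ep}\big(\Gamma_F(F^-,|F|)+\Gamma_F(|F|,F^-)\big),
\]
and $\nu_F\ge c\br\xi$. We have $|F|\le\FSt+C\ep e^{-\beta|\xi|^2}$. So by \eqref{large_velocity}, the right side is at most $o(1)\br\xi e^{-\beta|\xi|^2}\norm{F^-}$ as $\ep\to0$. Integrating as in Lemma \ref{transport} gives $\norm{F^-}\le o(1)\norm{F^-}$, and hence $F\ge0$.
\end{proof}

\section{Microscopic entropy estimates}\label{sec_micro}

In this section $M$ is $\bar M$ or $M^\pm_\vt$, and $I=\RR$. When $M$ is uniform we also allow $I$ to be a closed half-line. Define
\[
\sfa(\phi,\psi)=\int_I\int M\psi\,\ca L\phi\dd\xi\dd x,\qquad
D(\phi)=\frac14\int YMM_*B_-(\Sigma\phi-\Sigma'\phi)^2\dd n\dd\xi\dd\xi_*,
\]
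and write $\check\phi(x,\xi)=\phi(x,-\xi)$.

\begin{lemma}\label{Green}
Let $\phi$ and $\psi$ have compact support in $x$. Assume that $M\phi$ and $M\ca T\phi$ are $O(e^{-\beta'|\xi|^2})$ on $I$ for some $\beta'>1/4T$, and likewise for $\psi$. If $I=\RR$, then
\[
\sfa(\phi,\phi)=\int_\RR D(\phi)\dd x,\qquad\sfa(\phi,\check\psi)=\sfa(\psi,\check\phi).
\]
If $I$ is a half-line and $\phi$ has zero data, then $\sfa(\phi,\phi)\ge\int_\RR D(\phi)\dd x$.
\end{lemma}
\begin{proof}
Let $I=\RR$ and ${\rm d}\mu=YMM_*\dd x\dd\xi\dd\xi_*\dd n$. This measure is invariant under the exchange $(x,\xi,\xi_*,n)\mapsto(x_*,\xi_*,\xi,-n)$, which preserves $B$. It is also invariant under collision and under velocity reversal, both of which change the sign of $B$.

Let $\mathsf t(\phi,\psi)$ be the contribution to $\sfa$ of the first two terms in \eqref{L}. By \eqref{TM} and the exchange symmetry,
\[
\mathsf t(\phi,\psi)+\mathsf t(\psi,\phi)=\int B\,\phi(x,\xi)\big(\psi(x,\xi)+\psi(x_*,\xi_*)\big)\dd\mu=\frac12\int B\,\Sigma\phi\,\Sigma\psi\dd\mu .
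\]
The last term in \eqref{L} contributes $\frac12\int B_-(\Sigma\phi-\Sigma'\phi)\Sigma\psi\dd\mu$. Since $B+2B_-=|B|$, we obtain
\[
\sfa(\phi,\psi)=\frac{\mathsf t(\phi,\psi)-\mathsf t(\psi,\phi)}2+\frac14\int|B|\,\Sigma\phi\,\Sigma\psi\dd\mu-\frac12\int B_-\Sigma'\phi\,\Sigma\psi\dd\mu .
\]
The first identity follows because $\int B_+(\Sigma\phi)^2\dd\mu=\int B_-(\Sigma'\phi)^2\dd\mu$. For the second, note that $\mathsf t(\check\phi,\check\psi)=-\mathsf t(\phi,\psi)$. Hence each of the three terms is unchanged under $(\phi,\psi)\mapsto(\check\psi,\check\phi)$.

On a half-line, the same computation has one more term. It is the outgoing flux $\frac12\int|\xi_1|M\phi^2\dd\xi$ at the endpoint, which is nonnegative.
\end{proof}

\begin{lemma}\label{invariants}
If $D(\phi)=0$ on $\RR$, and $m(\phi)=0$ and $\ca L\phi=0$ on $I$, then $\phi$ agrees on $I$ with an element of $\UU$.
\end{lemma}
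\begin{proof}
We have $\Sigma\phi=\Sigma'\phi$ almost everywhere. We claim that this forces $\phi=\alpha(x)+u\xi_1+\sigma|\xi|^2/2$ with constant $u$ and $\sigma$. The relation is preserved by mollification in $(x,\xi)$, so we may assume that $\phi$ is smooth. Differentiating at $B=0$ gives
\[
n\cdot\nabla_\xi\phi(x,\xi)=n\cdot\nabla_\xi\phi(x_*,\xi_*)\qquad\text{whenever }(\xi-\xi_*)\cdot n=0 .
\]
Thus $n\cdot\nabla_\xi\phi$ is constant on planes orthogonal to $n$, so every $n$ is an eigenvector of $\nabla_\xi^2\phi$. It follows that $\phi=\alpha(x)+u(x)\xi_1+\sigma(x)|\xi|^2/2$. Taking $\xi_*=\xi$ shows that $u$ and $\sigma$ are constant, as claimed. Now $m(\phi)=0$ gives $u=0$, and $\ca L\phi=0$ gives $\alpha'=\sigma U'$ on $I$.
\end{proof}

We measure the distance from equilibrium by
\[
\osc(\phi;x)=\min_{\fu\in\UU}\norm{M(\phi-\fu)}_x,
\]
and we let $\fu_x$ be a minimizer. Comparing minimizers on overlapping windows gives
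\begin{equation}\label{chain_osc}
\norm{M(\phi-\fu_x)}_y\le C\br{x-y}\sup_{[x,y]}\osc(\phi;\cdot).
\end{equation}

\begin{lemma}\label{Liouville_phi}
Suppose that $\osc(\phi;\cdot)$ is bounded, that $\ca L\phi=0$ on $I$, and that $\phi$ has zero data if $I$ is a half-line. Then $\osc(\phi;\cdot)$ remains bounded when $\beta$ is replaced by any $\beta'<1/2T$. If in addition $m(\phi)=E(\phi)=0$ on $I$, then $\phi\in\UU$ when $I=\RR$, and $\phi=0$ when $I$ is a half-line.
\end{lemma}
\begin{proof}
\emph{Step 1: improving the weight.} Lemma \ref{compactK} for $N=M$ and the estimate \eqref{transport_bound} hold with $e^{-\beta|\xi|^2}$ replaced by $e^{-\beta'|\xi|^2}+k^{-1}e^{-\beta|\xi|^2}$, uniformly in $k\ge1$. Indeed, \eqref{large_velocity} applies to each summand, the weights are comparable on bounded sets, and they change by a bounded factor along characteristics. Denote the new norms by $\norm\cdot_{y,k}$. By \eqref{chain_osc}, the quantity
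\[
A_k=\sup_ye^{-\eta|x-y|}\norm{M(\phi-\fu_x)}_{y,k}
\]
is finite. Apply \eqref{transport_bound} on intervals increasing to $I$. The data of $M(\phi-\fu_x)$, if any, lie in $M\UU$, where all our norms are equivalent. We get $A_k\le C\gamma A_k+C_\gamma$, uniformly in $x$ and $k$. Taking $\gamma$ small and $k\to\infty$ proves the first claim. From now on we use a weight $\beta'>1/4T$, and we assume that the fluxes vanish.

\emph{Step 2: the entropy inequality.} Let $R$ be large and $\fu_\pm=\fu_{\pm R}$. Let $\chi$ be a cutoff equal to $1$ on $[-R,R]$ and supported in $[-R-1,R+1]$. Let $\zeta_K=\zeta(\cdot/K)$, where $\zeta\in C_c^\infty$ equals $1$ on $[-1,1]$ and $K\gg R$. Put
\[
\tilde\phi=\zeta_K\fu_\pm+\chi(\phi-\fu_\pm)\qquad\text{for }\pm x\ge0 .
\]
Then $\tilde\phi=\phi$ on $[-R,R]$, so $\ca L\tilde\phi=0$ on $I\cap[-R+\ell,R-\ell]$. Suppose that $I$ is unbounded to the right, and write $\fu_+=\alpha+\sigma\ca E$. By \eqref{linear_conservation}, the region $x>R-\ell$ contributes to $\sfa(\tilde\phi,\tilde\phi)$ the amount
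\[
\int_{R-\ell}^\infty\int M\chi(\phi-\fu_+)\,\ca L\big(\chi(\phi-\fu_+)\big)\dd\xi\dd x+\int_{R-\ell}^\infty\zeta_K\,\p_x(\alpha m+\sigma E)(\tilde\phi)\dd x .
\]
In the first integral we may replace $\ca L\chi$ by the commutator $[\ca L,\chi]$, which contains no derivatives. In the second we integrate by parts. The fluxes of $\tilde\phi$ vanish at $R-\ell$, and they are $O(1/K)$ on the support of $\zeta_K'$ because those of $\fu_+$ vanish. So the second integral tends to zero as $K\to\infty$. The left side is treated in the same way, and $\tilde\phi=0$ outside $I$. Lemma \ref{Green} and \eqref{chain_osc} give
\begin{equation}\label{Caccioppoli}
\int_{-R+1}^{R-1}D(\phi)\dd x\le C\sup_{||y|-R|\le3\ell}\osc(\phi;y)^2 .
\end{equation}
In particular $D(\phi)$ is integrable.

\emph{Step 3: conclusion.} Let $x_k\to\pm\infty$ in $I$. By Corollary \ref{weak_strong}, a subsequence of the translates of $M(\phi-\fu_{x_k})$ by $x_k$ converges weakly. The limit corresponds to a solution of $\ca L\phi_\infty=0$ on $\RR$, at a uniform state, with $m(\phi_\infty)=0$. By weak lower semicontinuity $D(\phi_\infty)=0$, so $\phi_\infty\in\UU$ by Lemma \ref{invariants}. After changing $\fu_{x_k}$ by a fixed element of $\UU$, we may assume that the limit is zero. Corollary \ref{weak_strong} then gives $\osc(\phi;x_k)\to0$.

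Hence the right side of \eqref{Caccioppoli} tends to zero as $R\to\infty$, and $D(\phi)=0$. By Lemma \ref{invariants}, $\phi\in\UU$ on $I$. On a half-line, the zero incoming values force $\phi=0$.
\end{proof}

We now add the static equation. This is where the latent heat and the nondegeneracy in (H2) are used.

\begin{proposition}\label{Liouville}
Let $\ca V'(M)g=0$ and $\ff'(M)g=0$ on $I$. Assume that $\norm g_x\le C\br x$ and that the entropy variable of $g$ has bounded oscillation. If $I$ is a half-line, assume that the data of $g$ are given by a single element of $M\UU$. Then $g$ is a multiple of $\p_x\bar M$ if $M=\bar M$, and a multiple of $\p_\vt M^\pm_\vt$ if $M=M^\pm_\vt$.
\end{proposition}
\begin{proof}
Let $M=\bar M$. Lemma \ref{Liouville_phi} gives $\phi=\alpha+\sigma\ca E$, so $\ca Hr=\alpha+\sigma(\frac32T_0+U)$ by \eqref{entropy_variable}. Let $r_\pm$ be the constant solutions of the limiting equations at $\pm\infty$. Lemma \ref{Agmon}(i) shows that $r\to r_\pm$. So $g$ tends to uniform variations at both ends, and \eqref{Gibbs} gives $\alpha+\sigma\sfh_\pm(T_0)=0$. By \eqref{latent}, $\alpha=\sigma=0$. Thus $r$ decays exponentially and $\ca Hr=0$. By (H2), $r$ is a multiple of $\bar\rho'$, and $g=rM_{T_0}$.

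Next let $M$ be uniform and let $I$ be a half-line, with endpoint $x_0$ and data $M\fu_0$. The function $\Phi$ in \eqref{entropy_variable} is $C^1$, with polynomially bounded derivative. Put $\fu=\fu_0+\Phi(x_0)$. Outside $I$, the function $\phi-\fu$ depends only on $x$. Replacing it there by zero does not change $\ca L\phi$, $m(\phi)$ or $E(\phi)$ on $I$. So Lemma \ref{Liouville_phi} gives $\phi=\fu$ on $I$. Therefore
\[
g=M(\fu-\Phi(x))\ \text{ on }I,\qquad g=M(\fu-\Phi(x_0))\ \text{ outside }I .
\]
It follows that $r$ is locally Lipschitz on $\RR$, with $r'=0$ outside $I$ and $\ca Hr'=0$ in $I$. By Lemma \ref{Agmon}(ii), $r'=0$. Hence $g\in M\UU$, and $P'(M)g=0$ says that $g$ is tangent to the isobar. When $M$ is uniform and $I=\RR$, the same argument applies with $\fu=\phi$.
\end{proof}

We will also need a quantitative form of Lemma \ref{Liouville_phi}, which allows a small force.

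\begin{lemma}\label{decay}
There is $R>0$ with the following property. Let $M=M^\pm_\vt$, and suppose that
\[
M\ca L\phi-V'\p_{\xi_1}(M\phi)=Z\quad\text{on }[x-R,x+R],
\]
where $V\in C^2$ and $|V'|\le R^{-2}$. Then
\[
\osc(\phi;x)\le\frac12\sup_{|y-x|\le R}\osc(\phi;y)+R\sup_{|y-x|\le R}\Big(|m(\phi)(y)|+|E(\phi)(y)|+\norm Z'_y+|V'(y)|\,\norm{M\phi}_y\Big).
\]
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $\phi_k$ with $R=k$, $x=0$ and $\osc(\phi_k;0)=1$. On $[-k,k]$ the oscillation is then at most $2$, and the last bracket is at most $1/k$. Let $\fu_k$ be the minimizer at $0$. By \eqref{chain_osc}, $\norm{M(\phi_k-\fu_k)}_y\le C\br y$. Subtracting $\fu_k$ creates the source $V_k'\p_{\xi_1}(M\fu_k)$. Its size at $y$ is at most $C|V_k'(y)|(\norm{M\phi_k}_y+\br y)$, which tends to zero.

By Corollary \ref{weak_strong}, a subsequence converges weakly. The limit has bounded oscillation and zero fluxes, so it lies in $\UU$ by Lemma \ref{Liouville_phi}. Subtracting it and using Corollary \ref{weak_strong} again, we get $\osc(\phi_k;0)\to0$. This is a contradiction.
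\end{proof}

\section{Macroscopic estimates}\label{sec_macro}

We now prove Proposition \ref{apriori}. Let $F$ be as in case (a) or (b). We measure its distance from local equilibrium by
\[
d(x)=\norm{F-N^\pm_{T_F(x)}}_x\quad\text{for }x\in I_\ep,\ \pm x>0,\qquad d(0)=\norm{F-\bar M}_0 .
\]
Then $d\le C(\delta+\ep)$, and $T_F$ varies by at most $Cd(x)$ on the window at $x$. Adding these increments gives, for $x,y\in I_\ep$ of the same sign $\pm$,
\begin{align}
|T_F(y)-T_F(x)|+\norm{F-N^\pm_{T_F(x)}}_y&\le C\br{x-y}\sup_{[x,y]}d,\label{chain1}\\
|T_F(y)-T_0|+\norm{F-\bar M}_y&\le C\br y\sup_{[0,y]}d.\label{chain2}
\end{align}
Let $\varpi=1$ in case (a), and $\varpi(x)=\ep\operatorname{dist}(x,\p I_\ep)$ in case (b).

\begin{lemma}\label{flat}
If $\delta$ and $\ep$ are small, then $\varpi d\le Ct\ep$ on $I_\ep$.
\end{lemma}
\begin{proof}
Otherwise there are solutions $F^k$, with $\delta_k,\ep_k\to0$, such that $\Lambda_k=\sup\varpi d>kt_k\ep_k$. Choose $x_k$ with $\varpi(x_k)d(x_k)\ge\Lambda_k/2$, and let $\lambda_k=d(x_k)$. Then $\lambda_k\to0$ and $t_k\ep_k=o(\lambda_k)$. In case (b), $\operatorname{dist}(x_k,\p I_{\ep_k})\ge k/2\lambda_k\to\infty$. Since $\varpi$ is concave, $d\le C\lambda_k$ on $[0,x_k]$. For large $k$ the same bound holds at points of $I_{\ep_k}$ within any fixed distance of $x_k$. We pass to subsequences as needed.

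\emph{Case 1: $x_k$ is bounded.} Let $g_k=(F^k-\bar M)/\lambda_k$. By \eqref{chain2}, \eqref{split} and \eqref{quadratic}, Corollary \ref{weak_strong} applies. The weak limit $g$ solves $\ca V'(\bar M)g=0$ on $\RR$. By \eqref{constraints_t}, its three fluxes vanish, and its density vanishes at $0$.

The bound on $d$ shows that, within any fixed distance of $y$, the function $g$ is uniformly $O(1)$-close to $c(y)\,\p_\vt N^\pm_\vt|_{\vt=T_0}$ for some $|c(y)|\le C\br y$. The entropy variable of $\p_\vt N^\pm_\vt|_{\vt=T_0}$ is $(\ca E-\sfh_\pm)/T_0^2$, up to an exponentially small error as $y\to\pm\infty$. So the entropy variable of $g$ has bounded oscillation. Proposition \ref{Liouville} and $\bar\rho'(0)\ne0$ give $g=0$. Then $\norm{g_k}_x\to0$ for all $x$, and so $d(x_k)=o(\lambda_k)$. This is a contradiction.

\emph{Case 2: $x_k\to\pm\infty$.} Let $\vt_k=T_{F^k}(x_k)\to\vt$. Let $\hat x_k$ be the endpoint of $I_{\ep_k}$ if its distance from $x_k$ stays bounded, and let $\hat x_k=x_k$ otherwise. Put
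\[
g_k=\lambda_k^{-1}(F^k-N^\pm_{\vt_k})(\hat x_k+\cdot).
\]
The translated intervals increase to a half-line or to $\RR$. By \eqref{chain2}, $|\vt_k-T_0|\le C\lambda_k\br{x_k}$. The errors in \eqref{residual} are therefore $o(\lambda_k)$ near $x_k$. By \eqref{chain1}, $g_k$ grows at most linearly.

A half-line occurs only in case (a). Then the data \eqref{data_t} equal $(\bar\rho/\rho_\pm)\rho^\res_\pm M_{T^\res_\pm}$ up to an error $O(t_ke^{-\eta/\ep_k})=o(\lambda_k)$. Since $g_k$ is bounded on the window at the endpoint, $(\rho^\res_\pm,T^\res_\pm)$ is within $O(\lambda_k)$ of $(\varrho_\pm(\vt_k),\vt_k)$. So the data of $g_k$ converge in norm to an element of $M^\pm_\vt\UU$.

As in Case 1, the weak limit $g$ satisfies the hypotheses of Proposition \ref{Liouville}, now with $M=M_\vt^\pm$. Thus $g$ is a multiple of $\p_\vt M^\pm_\vt$. By the choice of $\vt_k$, its linearized temperature vanishes at $\lim(x_k-\hat x_k)$, so $g=0$. Corollary \ref{weak_strong} again gives the contradiction $d(x_k)=o(\lambda_k)$.
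\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
If $t=0$, then Lemma \ref{flat} gives $d=0$, and $F=\bar M$ by \eqref{chain2}.

For (c), let $g$ solve the linearized problem, with entropy variable $\phi$. In the definition of $d$, replace $F-\bar M$, $T_F-T_0$ and $N^\pm_\vt-\bar M$ by their linearizations $g$, $\theta[\phi]$ and $(\vt-T_0)\p_\vt N^\pm_\vt|_{\vt=T_0}$. The estimates \eqref{residual}, \eqref{chain1} and \eqref{chain2} hold in linearized form. The proof of Lemma \ref{flat} used $\lambda_k\to0$ only to discard quadratic terms, which are now absent. It therefore applies, with limiting backgrounds $\bar M$ and $M^\pm_{T_0}$. It gives $d=0$ for small $\ep$, and so $g=0$.

Now let $\hat\ep=t\ep>0$. Let $I'=I_\ep$ in case (a), and let $I'=\ep^{-1}[y_-',y_+']$ with $y_-<y_-'<0<y_+'<y_+$ in case (b). By Lemma \ref{flat}, $d\le C\hat\ep$ on $I'$. Put $\mathsf d(x)=\operatorname{dist}(x,\{0\}\cup\p I')$. We claim the discrete Fourier law
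\begin{equation}\label{Fourier}
\big|T_F(x_0\pm1)-T_F(x_0)\mp\hat\ep\,\tau_\pm(T_F(x_0))\big|\le C\hat\ep\big(\hat\ep+e^{-\eta\mathsf d(x_0)}\big),\qquad x_0\in I',\ \pm x_0\ge0 .
\end{equation}

If $\mathsf d(x_0)$ is bounded, this follows from $d\le C\hat\ep$. So assume that $K=\min(\hat\ep^{-1/2},\mathsf d(x_0)/2)$ is large, and say that $x_0>0$. Let $\vt=T_F(x_0)$, $M=M^+_\vt$ and $G=F-N^+_\vt$. For $|y-x_0|\le K$, the estimates \eqref{chain1} and \eqref{chain2} give
\[
\norm G_y\le C\hat\ep\br{y-x_0},\qquad|\vt-T_0|\le C\hat\ep x_0,\qquad|U_F'(y)|\le C\hat\ep\br{y-x_0}+Ce^{-\eta x_0}.
\]
On this interval $N_\vt^+-M=O(e^{-\eta x_0})$. Put $\operatorname{err}(y)=\hat\ep^2\br{y-x_0}^2+\hat\ep x_0e^{-\eta x_0}$. By \eqref{residual}, \eqref{split} and \eqref{quadratic},
\[
\norm{\ca V'(M)G-U_F'\p_{\xi_1}G}'_y+|\ff'(M)G(y)-\hat\ep(j,0,j_E)|\le C\operatorname{err}(y).
\]

Let $\phi$ be the entropy variable, with respect to $M$, of $G-\hat\ep g^\CE(\cdot-x_0)$. By Lemma \ref{CE}, the function $G-M\phi$ and its velocity gradient are $O(\hat\ep\br{y-x_0})$. Hence $\phi$ satisfies the equation of Lemma \ref{decay} with $V=U_F$, and the last bracket in that lemma is $O(\operatorname{err}(y))$. Iterating the lemma $\lfloor K/2R\rfloor$ times, we find
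\begin{equation}\label{osc_bound}
\osc(\phi;x_0)\le C\sum_{i\ge0}2^{-i}\big(\hat\ep^2\br i^2+\hat\ep x_0e^{-\eta x_0}\big)+C2^{-K/2R}\hat\ep K\le C\hat\ep\big(\hat\ep+e^{-\eta\mathsf d(x_0)}\big).
\end{equation}
For $0\le s\le1$ we have
\[
\theta[\phi](x_0+s)=T_F(x_0+s)-\vt-\hat\ep\,\tau_+(\vt)s+O(\operatorname{err}(x_0)).
\]
Since $\theta[\fu]$ is constant for $\fu\in\UU$, the estimate \eqref{osc_bound} implies \eqref{Fourier}.

Equation \eqref{Stefan} reads $\sfT'=\tau_\pm(\sfT)$. So $\sfT(\hat\ep x)$ satisfies \eqref{Fourier} with error $O(\hat\ep^2)$. The errors in \eqref{Fourier}, summed over the integers in $I'$, are $O(\hat\ep)$ because $|I'|\le C/\hat\ep$. Also $|T_F(0)-T_0|\le C\hat\ep$. The discrete Gr\"onwall inequality gives $|T_F(x)-\sfT(\hat\ep x)|\le C\hat\ep$ on $I'$. Together with $d\le C\hat\ep$, this yields $\norm{F-F_t}_x\le C\hat\ep$ for $x\in I'$. This proves (b). In case (a), the windows at the endpoints control the reservoir parameters, so the bound holds on all of $\RR$.
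\end{proof}

\section{The interface conditions}

\begin{proof}[Proof of Theorem \ref{law}]
The first assertion is Proposition \ref{apriori}(b).

\emph{The first order correction.} Let $g_\ep=(F_\ep-\bar M)/\ep$. We use Lemma \ref{flat} and argue as in Case 1 of its proof. Every sequence $\ep\to0$ has a subsequence along which $g_\ep$ converges weakly to a solution of
\[
\ca V'(\bar M)g=0,\qquad\ff'(\bar M)g=(j,0,j_E),\qquad r(0)=0 .
\]
This solution grows at most linearly, and its entropy variable $\phi$ has bounded oscillation. By Proposition \ref{Liouville}, these properties determine $g$. Hence the whole family converges, and $(T_{F_\ep}-T_0)/\ep\to\theta:=\theta[\phi]$ locally uniformly. By Theorem \ref{main}, such a $g$ exists for every $(j,j_E)$. By uniqueness it depends linearly on $(j,j_E)$, and it does not depend on $\beta$, $y_\pm$ or the data.

\emph{Its asymptotics.} Let $g^\CE_\pm$ be the solutions of Lemma \ref{CE} at $M^\pm_{T_0}$, with entropy variables $\phi^\CE_\pm$. Divide \eqref{osc_bound} by $\ep$ and let $\ep\to0$ with $x_0$ fixed. Recall that $\bar M-M^\pm_{T_0}$ is exponentially small, and that a translation changes $\phi^\CE_\pm$ by an element of $\UU$. We obtain $\osc(\phi-\phi^\CE_\pm;x_0)\le Ce^{-\eta|x_0|}$ for $\pm x_0\ge0$. By \eqref{chain_osc} the minimizers converge, and so
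\begin{equation}\label{asymptotics}
\norm{\bar M(\phi-\phi^\CE_\pm-\alpha_\pm-\sigma_\pm\ca E)}_x\le Ce^{-\eta|x|},\qquad\pm x\ge0,
\end{equation}
for some constants $\alpha_\pm,\sigma_\pm$. This gives the expansion of $\theta$, with $\theta_\pm=T_0^2\sigma_\pm$.

By \eqref{entropy_variable} and Lemma \ref{Agmon}(i), the difference $g-g^\CE_\pm$ tends at $\pm\infty$ to the uniform variation with entropy variable $\alpha_\pm+\sigma_\pm\ca E$. Both $g$ and $g_\pm^\CE$ have zero momentum flux, so \eqref{Gibbs} gives
\begin{equation}\label{alpha}
\alpha_\pm=-\sigma_\pm\sfh_\pm(T_0).
\end{equation}
By \eqref{latent}, the map $(j,j_E)\mapsto(q_-,q_+)$ is invertible. We may therefore define $\sfR$ as the matrix of the linear map $(q_-,q_+)\mapsto(\theta_-,-\theta_+)$.

\emph{Symmetry.} Let $\phi$ and $\psi$ be the entropy variables of two such solutions. By Lemma \ref{Liouville_phi} and interpolation, \eqref{asymptotics} also holds with a weight $\beta'>1/4T_0$. Let $\zeta$ be a smooth step function, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Define
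\[
W(\phi,\psi)=\sfa(\zeta\phi,\check\psi).
\]
The integrand has compact support in $x$ and contains no derivatives of $\phi$, since $\ca L(\zeta\phi)=[\ca L,\zeta]\phi$.

As $\ca L$ has finite range, the second identity of Lemma \ref{Green} holds whenever the $\ell$-neighbourhoods of the two supports have bounded intersection. For $\chi\in C_c^\infty$ it gives $\sfa(\chi\phi,\check\psi)=\sfa(\psi,\chi\check\phi)=0$. So $W$ does not depend on $\zeta$. If $\zeta_2$ is a step far to the right of $\zeta$, then
\[
W(\phi,\psi)=\sfa\big(\zeta\phi,(1-\zeta_2)\check\psi\big)=\sfa\big((1-\zeta_2)\psi,\zeta\check\phi\big)=-\sfa(\zeta_2\psi,\check\phi)=-W(\psi,\phi).
\]

Now move the step to $\pm\infty$. By \eqref{asymptotics}, $W(\phi,\psi)$ equals the corresponding antisymmetric form $W_\pm$ of the uniform state $M^\pm_{T_0}$, evaluated on the asymptotic solutions. By \eqref{linear_conservation},
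\[
W_\pm(\,\cdot\,,\alpha+\sigma\ca E)=\alpha\,m(\cdot)+\sigma E(\cdot).
\]
The reflection $(x,\xi)\mapsto(-x,-\xi)$ commutes with $\ca L$ and reverses the step, so it changes the sign of $W_\pm$. Both $\phi^\CE_\pm$ and $\psi^\CE_\pm$ are odd under it, and hence $W_\pm(\phi^\CE_\pm,\psi^\CE_\pm)=0$. Using \eqref{alpha}, we conclude that
\[
T_0^2\,W(\phi,\psi)=\theta_-^\psi q_-^\phi-\theta_-^\phi q_-^\psi=\theta_+^\psi q_+^\phi-\theta_+^\phi q_+^\psi .
\]
The last equality says that $q^\phi\cdot\sfR q^\psi=q^\psi\cdot\sfR q^\phi$.
\end{proof}

\appendix
\section{Static interfaces of the van der Waals fluid}

\begin{proof}[Proof of Theorem \ref{vdW}]
\emph{Step 1: the coexisting states.} For $T_0<T_c$, the function $p(\cdot,T_0)$ has exactly two critical points. For constant $\rho$ put
\[
f(\rho)=\log\rho+c[\rho]-2a\rho/T_0-\mu,\qquad\text{so that}\quad f'=\p_\rho p/(\rho T_0).
\]
By Maxwell's construction there is a $\mu$ for which $f$ has exactly three zeros, the outer ones $\rho_+<\rho_-$ satisfying $f'(\rho_\pm)>0$ and $\int_{\rho_+}^{\rho_-}f=0$. The last condition says that $\rho_\pm$ have the same pressure $p_0$.

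We claim that $b\rho_-<6/7$. Write $s=b\rho$ and $\tau=bT_0/a\ge4/27$, so that $b^2p/a=\tau s/(1-s)-s^2$. The value $p_0$ is attained at a point where $\p_\rho p\le0$, that is, where $\tau\le2s(1-s)^2$. Hence $b^2p_0/a\le s^2(1-2s)\le1/27$. On the other hand, for $6/7\le s<1$ we have $b^2p/a\ge s(28/27-s)>1/27$. This proves the claim.

Since $S'=S^2$, the symbol of the repulsive part $\ca A=\ca H+T_0^{-1}J*$ at a constant state is a square:
\[
A(\rho,k)=\frac1\rho\Big(1+\frac{b\rho}{1-b\rho}\,\omega(k)\Big)^2,\qquad\omega(k)=\frac{\hat w(k)}{\hat w(0)}=\frac{3(\sin k-k\cos k)}{k^3}.
\]
We have $\omega>0$ for $|k|\le4.4$, and $|\omega|\le3\br k|k|^{-3}<1/6$ for $|k|\ge4.4$. Therefore
\begin{equation}\label{core}
A(\rho,k)\ge c>0\qquad\text{for all }\rho\in[\rho_+,\rho_-],\ k\in\RR .
\end{equation}

\emph{Step 2: the limiting profile.} Rescale $x$ by $\lambda$. Then $J$ becomes $J_1$, and $w$ becomes $w_\lambda=\lambda w(\lambda\,\cdot)$. We must solve
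\[
\ca G_\lambda(\rho):=\log\rho+c_\lambda[\rho]-J_1*\rho/T_0-\mu=0,
\]
where $c_\lambda$ is defined using $w_\lambda$. For $\lambda=\infty$ this reads $J_1*\rho-2a\rho=T_0f(\rho)$.

We use the following case of the existence theorem of Bates, Fife, Ren and Wang \cite{BFRW}. Let $\tilde J\in C_c^\infty$ be even and nonnegative, with integral $1$. Let $\tilde f$ be smooth with exactly three zeros, with $\tilde f'>0$ at the outer two, and with $1+\tilde f'>0$ and $\int\tilde f=0$ between them. Then $\tilde J*u-u=\tilde f(u)$ has a monotone solution joining the outer zeros.

Since $2a+T_0f'=T_0A(\cdot,0)>0$, we obtain a nonincreasing solution $\rho_0$ from $\rho_-$ to $\rho_+$. It is smooth by the inverse function theorem. The function $v=-\rho_0'\ge0$ lies in the kernel of $\ca H_\infty=A(\rho_0,0)-T_0^{-1}J_1*$. Its zero set is open and closed because $J_1(0)>0$, so $v>0$. By the proof of Lemma \ref{Agmon}, $v$ and $v'$ decay exponentially. Moreover
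\[
\br{u,\ca H_\infty u}=\frac1{2T_0}\iint J_1(x-y)v(x)v(y)\Big(\frac{u(x)}{v(x)}-\frac{u(y)}{v(y)}\Big)^2\dd x\dd y .
\]
Hence $\ca H_\infty+v\otimes v$ is injective on $L^2$.

\emph{Step 3: uniform invertibility.} Let $\ca H_\lambda=\ca G_\lambda'(\rho_0)=\ca A_\lambda-T_0^{-1}J_1*$. These operators are self-adjoint and uniformly bounded, and they converge strongly to $\ca H_\infty$. The operator $\ca A_\lambda$ has range $2/\lambda$. Freezing its coefficients with a quadratic partition of unity at scale $\lambda^{-1/2}$, we get $\ca A_\lambda\ge c/2$ for large $\lambda$ from \eqref{core}.

At $\pm\infty$ the symbols of $\ca H_\lambda$ are $A(\rho_\pm,k/\lambda)-\hat J_1(k)/T_0$. They are uniformly positive for large $\lambda$. For bounded $k$ this follows from $f'(\rho_\pm)>0$ and $\hat J_1\le2a$, and for large $k$ it follows from \eqref{core}. In particular the states $\rho_\pm$ are stable.

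Suppose that $\lambda_k\to\infty$, $\norm{u_k}_{L^2}=1$ and $(\ca H_{\lambda_k}+v\otimes v)u_k\to0$. By Step 2, $u_k\rightharpoonup0$, so $J_1*u_k\to0$ locally. Take a partition $\chi_-^2+\chi_0^2+\chi_+^2=1$ at a large scale $K$, with $\chi_0$ compactly supported and $\chi_\pm$ supported in $\pm x\ge K$. The localization error is $O(1/K)$. On the supports of $\chi_\pm$ we use positivity of the limiting symbols, and on that of $\chi_0$ we use $\ca A_\lambda\ge c/2$. This gives $\liminf\br{u_k,\ca H_{\lambda_k}u_k}>0$, a contradiction. So $\ca H_\lambda+v\otimes v$ has a uniformly bounded inverse on $L^2$ for large $\lambda$. Its commutator with $\p_x$ is uniformly bounded, so the same holds on $H^1$.

\emph{Step 4: conclusion.} We have $\norm{\ca G_\lambda(\rho_0)}_{H^1}\to0$, and the maps $u\mapsto\ca G_\lambda(\rho_0+u)$ are uniformly $C^2$ near $0$ in $H^1$. By contraction there are solutions $u=u_\lambda$, tending to zero in $H^1$, of
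\[
\ca G_\lambda(\rho_0+u)+\br{u,v}v=0 .
\]
For $\rho=\rho_0+u$ we have the identity
\[
\int\ca G_\lambda(\rho)\,\rho'\dd x=\Big[\rho\log\rho-(1+\mu)\rho+\rho\Psi(2b\rho)-\frac{a\rho^2}{T_0}\Big]_{\rho_-}^{\rho_+}=\int_{\rho_-}^{\rho_+}f=0 .
\]
This holds for $u\in C_c^\infty$ because $w_\lambda$ and $J_1$ are even, and for $u\in H^1$ by density. Since $\br{v,\rho'}\ne0$, we get $\br{u_\lambda,v}=0$. So $\bar\rho=\rho_0+u_\lambda$ solves $\ca G_\lambda(\bar\rho)=0$, and it is smooth by the equation. The operator $\ca G'_\lambda(\bar\rho)+v\otimes v$ is still invertible. Hence the kernel of $\ca G_\lambda'(\bar\rho)$ has dimension at most one, and it is spanned by $\bar\rho'$. Undoing the scaling gives (H2).
\end{proof}

\end{document}
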